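\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pbw}{pbw}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SM}{\hat{S}(T^\vee_{\M})}
\newcommand{\pair}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\lcon}{\nabla^{\lightning}}
\newcommand{\dl}{d^{\lcon}}
\newcommand{\rev}[1]{\underleftarrow{\partial^{#1}}}

\begin{document}

\title[Fedosov connection and formal exponential map]{Fedosov connection and
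formal exponential map of a graded manifold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Sti\'enon showed that the formal exponential map of a $\ZZ$-graded
manifold identifies its Fedosov connection with the action of vector fields on
differential operators. We deduce this theorem in a few lines from two
properties of the exponential of the geodesic spray: it is the transpose of the
formal exponential map, and its values are flat sections. The proof uses no
coalgebra structure, no subleading symbols and no Fedosov iteration.
\end{abstract}

\maketitle

\section*{Introduction}

We give a short, self-contained proof of the theorem of Liao \& Sti\'enon
\cite[Theorem~5.6]{LS} which expresses the Fedosov connection of a
$\ZZ$-graded manifold in terms of its formal exponential map.

A torsionfree connection $\nabla$ on the tangent bundle of a graded manifold
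$\M$ gives rise to two flat connections on $\SM$. The first one,
$D=-\delta+d^\nabla+A$, is singled out by the normalization $\delta^{-1}A=0$.
For ordinary manifolds, it was constructed by Emmrich \& Weinstein~\cite{EW} and
by Dolgushev~\cite{Do} with the iteration method of Fedosov~\cite{Fe}. The second
one comes from the formal exponential map $\pbw$, a recursively defined
isomorphism from $\Gamma(ST_\M)$ onto the space $\cD(\M)$ of differential
operators~\cite{LSX,LS}: it is the dual of the connection
$\lcon_XS=\pbw^{-1}\big(X\cdot\pbw(S)\big)$. The theorem states that
\[ D=\dl . \]
It implies the graded version of the Emmrich--Weinstein theorem, which describes
the $D$-flat sections as Taylor series along geodesics.

The proof in~\cite{LS} has four steps. One shows that $\pbw$ is a morphism of
coalgebras; one computes its two leading terms in every order; one transposes
the remainder of $\lcon$ into a vertical vector field and checks the
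normalization in coordinates; and one invokes the uniqueness of Fedosov's
solution. The proof given by Sti\'enon \& Xu~\cite{SX} for Lie pairs also rests
on the coalgebra property of $\pbw$ and on an analysis of that remainder as a
coderivation.

We reverse the order of deduction and begin with the flat sections. Let
$G=\sum_i y_i\nabla_{\partial_i}$ be the geodesic spray, acting on sections of
$\SM$. For every function $f$, we have
\[ \pair{S}{e^Gf}=\pbw(S)(f) \qquad\text{and}\qquad D\big(e^Gf\big)=0 . \]
The first identity is the recursion defining $\pbw$, transposed
(Proposition~\ref{prop:transpose}). The second follows from the normalization by
looking at a term of lowest weight (Lemma~\ref{lem:flat}). Differentiating the
first identity along a vector field $X$ and using the second gives
$X\cdot\pbw(S)=\pbw(D_XS)$, which is the theorem.

Both identities have precedents. For ordinary manifolds, the second one is due to
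Bordemann, Neumaier \& Waldmann \cite[Theorem~2.5]{BNW}, and we use the
normalization exactly as they do. The lowest weight argument is
Fedosov's~\cite{Fe}. Pairing symmetric tensors with symmetrized covariant
derivatives is the standard ordering prescription of symbol calculus
(see~\cite{BNW}), and Blom \& Posthuma~\cite{BP} construct the dual
Poincar\'e--Birkhoff--Witt map of a Lie algebroid directly. On supermanifolds,
the map $e^G$ is used by Campos, Sharapov \& Vishnyakova~\cite{CSV} to produce
splittings. Our contribution is the observation that these two identities, which
we prove from scratch in the graded setting, already contain the equality
$D=\dl$. The argument tests differential operators on functions, so it does not
apply as it stands to Lie pairs.

The theorem is proved in Sections~\ref{sec:pbw} and~\ref{sec:proof}. So as to
borrow no result from~\cite{LS}, we also prove in Section~\ref{sec:resolution}
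that $D$ exists, and we recover there the Dolgushev--Fedosov resolution. The
connection $\nabla$ is allowed to have torsion throughout.

\subsection*{Notations}

Our conventions are those of~\cite{LS}. The ground field is $\mathbb{R}$ or
$\mathbb{C}$, and $\M$ is a finite-dimensional $\ZZ$-graded manifold with
algebra of functions $R=C^\infty(\M)$. All operators below are local, so they
may be constructed and compared in charts.

Given local coordinates $x_1,\dots,x_m$, we write
$\partial_i=\partial/\partial x_i$ and let $y_1,\dots,y_m$ be the induced
fiberwise linear functions on $T_\M$. The Koszul sign rule applies to the total
degree, with $|y_i|=|x_i|$, $|dx_i|=|x_i|+1$ and $|\iota_X|=|X|-1$. Elements
appearing in signs are homogeneous. For a multi-index $I=(i_1,\dots,i_m)$, in
which $i_k\leqslant1$ whenever $x_k$ is odd, we set
\[ I!=i_1!\cdots i_m!,\qquad y^I=y_1^{i_1}\cdots y_m^{i_m},\qquad
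\rev{I}=\partial_m^{\odot i_m}\odot\cdots\odot\partial_1^{\odot i_1}. \]
For vector fields $X_0,\dots,X_n$, the symbol $X^{\{k\}}$ stands for the product
$X_0\odot\cdots\odot X_n$ with $X_k$ left out, and
$\epsilon_k=(-1)^{|X_k|(|X_0|+\cdots+|X_{k-1}|)}$. Finally, we abbreviate
\[ \cS=\Gamma(ST_\M),\qquad
\Omega^p=\Omega^p\big(\M,\SM\big)=\prod_{q\geqslant0}\Omega^{p,q},\qquad
\Omega^{p,q}=\Omega^p(\M,S^qT^\vee_\M). \]
We call $q$ the \emph{weight}, and we write $\omega_q$ for the component of
weight $q$ of $\omega$. Continuity refers to the filtration by weight. The map
$\sigma:\Omega^0\to R$ is $\sigma(\xi)=\xi_0$.

\section{Connections and duality on graded manifolds}

This section only fixes standard definitions and signs.

A \emph{connection} on a graded vector bundle over $\M$ is a bilinear operation
$\nabla$ of degree $0$ satisfying $\nabla_{fX}e=f\nabla_Xe$ and
$\nabla_X(fe)=X(f)e+(-1)^{|X||f|}f\nabla_Xe$. Its \emph{covariant differential}
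$d^\nabla$ is determined by $\iota_Xd^\nabla e=\nabla_Xe$ and by the Leibniz rule
with respect to $\Omega^\bullet(\M)$. The \emph{torsion} of a connection on
$T_\M$ is $T^\nabla(X,Y)=\nabla_XY-(-1)^{|X||Y|}\nabla_YX-[X,Y]$.

The algebra $\Omega^\bullet$ carries two coordinate-independent $R$-linear
derivations,
\[ \delta=\sum_i dx_i\frac{\partial}{\partial y_i}
\qquad\text{and}\qquad \kappa=\sum_i y_i\,\iota_{\partial_i}. \]
Their graded commutator is an $R$-linear derivation fixing each $y_i$ and each
$dx_i$, whence
\begin{equation}\label{eq:koszul}
\kappa\delta+\delta\kappa=p+q\quad\text{on }\Omega^{p,q}.
\end{equation}
In particular, the operator $N=\kappa\delta$ on $\Omega^0$ is multiplication by
the weight. Fedosov's operator $\delta^{-1}$ is $\kappa/(p+q)$ on $\Omega^{p,q}$
for $p+q>0$, and $0$ on $R$.

The $R$-linear derivations
$\delta_X=\iota_X\delta=\sum_iX(x_i)\,\partial/\partial y_i$ of $\Omega^0$
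commute in the graded sense. The duality pairing of $\cS$ with $\Omega^0$ is
\[ \pair{X_1\odot\cdots\odot X_n}{\xi}
=\sigma\big(\delta_{X_1}\cdots\delta_{X_n}\xi\big). \]
The value of $\pair{\rev{I}}{y^J}$ is $I!$ if $I=J$ and $0$ otherwise. Hence
$\Omega^0$ is the $R$-dual of $\cS$, while $\cS$ consists of the $R$-linear forms
on $\Omega^0$ that vanish on all series of sufficiently high weight.

Two connections, one on $ST_\M$ and one on $\SM$, are \emph{dual} if
\begin{equation}\label{eq:dual}
X\pair{S}{\xi}=\pair{\nabla'_XS}{\xi}+(-1)^{|X||S|}\pair{S}{\nabla'_X\xi},
\qquad\forall S\in\cS,\ \xi\in\Omega^0,
\end{equation}
where $\nabla'$ denotes both of them. Each determines the other. Every connection
on $ST_\M$ has a dual. So does every connection on $\SM$ which lowers the weight
by at most one, since \eqref{eq:dual} then prescribes for $\nabla'_XS$ an
$R$-linear form vanishing in high weight.

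From now on, $\nabla$ is a fixed connection on $T_\M$. It acts by derivations on
$\cS$ and on $\Omega^0$, and these two extensions are dual because
$[\nabla_X,\delta_Y]=\delta_{\nabla_XY}$. The operator $d^\nabla$ is a derivation
of $\Omega^\bullet$ which preserves the weight.

\section{Transpose of the formal exponential map}\label{sec:pbw}

\begin{definition}[\cite{LSX,LS}]
The formal exponential map of $\nabla$ is the left $R$-linear map
$\pbw:\cS\to\cD(\M)$ such that $\pbw(1)=1$ and, for all $n\geqslant0$,
\begin{equation}\label{eq:pbw}
(n+1)\pbw(X_0\odot\cdots\odot X_n)=\sum_{k=0}^n\epsilon_k
\Big\{X_k\cdot\pbw\big(X^{\{k\}}\big)-\pbw\big(\nabla_{X_k}X^{\{k\}}\big)\Big\}.
\end{equation}
\end{definition}

For $n=0$, this says that $\pbw(X)=X$. There is clearly at most one such map, and
Proposition~\ref{prop:transpose} will show that there is one.

The \emph{geodesic spray} is the operator
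\[ G=\kappa\,d^\nabla=\sum_iy_i\nabla_{\partial_i}:\Omega^0\to\Omega^0 . \]
It is a derivation of degree $0$ which raises the weight by one, so
$e^Gf=\sum_{n\geqslant0}G^nf/n!$ is a well-defined element of $\Omega^0$ for each
$f\in R$. The equation $G\xi=N\xi$ means that $G\xi_n=(n+1)\xi_{n+1}$ for all
$n$. Thus
\begin{equation}\label{eq:euler}
(G-N)\xi=0\quad\Longleftrightarrow\quad\xi=e^G\sigma(\xi).
\end{equation}

\begin{lemma}\label{lem:spray}
For all vector fields $X_0,\dots,X_n$ and all $\xi\in\Omega^0$, we have
\[ \pair{X_0\odot\cdots\odot X_n}{G\xi}=\sum_{k=0}^n\epsilon_k
\Big\{X_k\pair{X^{\{k\}}}{\xi}-\pair{\nabla_{X_k}X^{\{k\}}}{\xi}\Big\}. \]
\end{lemma}

\begin{proof}
Expand $\sigma\,\delta_{X_0}\cdots\delta_{X_n}(y_i\nabla_{\partial_i}\xi)$ by the
Leibniz rule. A term survives only if exactly one of the derivations, say
$\delta_{X_k}$, falls on $y_i$. Moving $\delta_{X_k}$ to the right of the others
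costs the sign $\epsilon_k(-1)^{|X_k||X^{\{k\}}|}$, and
$\sum_i\delta_{X_k}(y_i)\nabla_{\partial_i}=\nabla_{X_k}$. The left hand side is
therefore
\[ \sum_{k=0}^n\epsilon_k(-1)^{|X_k||X^{\{k\}}|}
\pair{X^{\{k\}}}{\nabla_{X_k}\xi}, \]
which equals the right hand side by \eqref{eq:dual}.
\end{proof}

\begin{proposition}\label{prop:transpose}
The formal exponential map exists, is bijective, and satisfies
\begin{equation}\label{eq:transpose}
\pbw(S)(f)=\pair{S}{e^Gf},\qquad\forall S\in\cS,\ f\in R.
\end{equation}
\end{proposition}

\begin{proof}
Take \eqref{eq:transpose} as the definition of an operator $\pbw(S)$ on $R$. It
depends $R$-linearly on $S$, and $\pbw(1)=1$. For $\xi=e^Gf$ we have $G\xi=N\xi$,
so the identity of Lemma~\ref{lem:spray} is precisely \eqref{eq:pbw} applied
to~$f$.

By induction, \eqref{eq:pbw} shows that $\pbw(X_1\odot\cdots\odot X_n)$ is a
differential operator which differs from $X_1\cdots X_n$ by an operator of order
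less than $n$. In a chart, the ordered monomials in $\partial_1,\dots,\partial_m$
form an $R$-basis of both $\cS$ and $\cD(\M)$. In these bases $\pbw$ is
unitriangular, hence bijective.
\end{proof}

\begin{remark}
The coalgebra property of $\pbw$ \cite[Theorem~3.3]{LS}, which we shall not need,
can be read off from \eqref{eq:transpose}. The comultiplications of $\cD(\M)$ and
$\cS$ are the transposes of the multiplications of $R$ and $\Omega^0$, and $e^G$
is multiplicative because $G$ is a derivation.
\end{remark}

\section{Fedosov differential and Emmrich--Weinstein theorem}

An element $A=\sum_kA^k\,\partial/\partial y_k$ of
$\Omega^1\big(\M,\SM\otimes T_\M\big)$, with $A^k\in\Omega^1$, acts on
$\Omega^\bullet$ as a derivation. The condition $\delta^{-1}A=0$ means that
$\delta^{-1}A^k=0$, or equivalently $\kappa A^k=0$, for every $k$.

\begin{definition}
A Fedosov differential for $\nabla$ is an operator $D=-\delta+d^\nabla+A$ on
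$\Omega^\bullet$, where
$A\in\Omega^1\big(\M,\hat{S}^{\geqslant1}(T^\vee_\M)\otimes T_\M\big)$ has degree
$+1$, such that $\delta^{-1}A=0$ and $D^2=0$.
\end{definition}

\begin{proposition}\label{prop:existence}
Every connection $\nabla$ on $T_\M$ has exactly one Fedosov differential. Its
term $A$ takes values in $\hat{S}^{\geqslant2}(T^\vee_\M)\otimes T_\M$ if and
only if $\nabla$ is torsionfree.
\end{proposition}

In the torsionfree case, $D$ is thus the operator of
\cite[Proposition~5.1]{LS}. Proposition~\ref{prop:existence} is proved in
Section~\ref{sec:resolution} and is not used before then.

Since $\pbw$ is an isomorphism of left $R$-modules, the formula
\[ \lcon_XS=\pbw^{-1}\big(X\cdot\pbw(S)\big) \]
defines a connection on $ST_\M$. Let $\dl:\Omega^\bullet\to\Omega^{\bullet+1}$ be
the covariant differential of its dual.

\begin{theorem}[Liao--Sti\'enon]\label{thm:main}
Let $\M$ be a finite-dimensional graded manifold, let $\nabla$ be a connection on
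$T_\M$, and let $D$ be a Fedosov differential for $\nabla$. Then $D=\dl$.
\end{theorem}

\begin{corollary}[graded Emmrich--Weinstein theorem]\label{cor:EW}
For each $f\in R$, there is exactly one $\tau(f)\in\Omega^0$ such that
$D\tau(f)=0$ and $\sigma\tau(f)=f$, namely
\[ \tau(f)=e^Gf=\sum_I\frac{1}{I!}\,y^I\,\pbw\big(\rev{I}\big)(f). \]
\end{corollary}

Both statements are proved in the next section. On an ordinary manifold, the flow
of $G$ is the geodesic flow, so
$(G^nf)(v)=\frac{d^n}{dt^n}\big|_{0}f(\exp tv)$. Corollary~\ref{cor:EW} then says
that $\tau(f)$ is the fiberwise Taylor series of $f\circ\exp$, as in~\cite{EW}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $D=-\delta+d^\nabla+A$ be a Fedosov differential. For $\xi\in\Omega^0$, the
normalization gives
$\kappa(A\xi)=\sum_k(\kappa A^k)\,\partial\xi/\partial y_k=0$. Therefore
\begin{equation}\label{eq:gauge}
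\kappa D=G-N\quad\text{on }\Omega^0 .
\end{equation}

\begin{lemma}\label{lem:flat}
For every $f\in R$, we have $D\big(e^Gf\big)=0$.
\end{lemma}

\begin{proof}
The $1$-form $\omega=D(e^Gf)$ satisfies $D\omega=0$ because $D^2=0$, and
$\kappa\omega=0$ by \eqref{eq:gauge} and~\eqref{eq:euler}. Suppose that
$\omega\neq0$, and let $\omega_q$ be its nonzero component of lowest weight.
Since $D+\delta$ does not lower the weight, the two equations give
$\delta\omega_q=0$ and $\kappa\omega_q=0$. Then $(1+q)\,\omega_q=0$ by
\eqref{eq:koszul}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $D$ is the covariant differential of the connection $D_X=\iota_XD$
on $\SM$. This connection lowers the weight by at most one, so it has a dual on
$ST_\M$, which we also denote by $D_X$. By \eqref{eq:transpose},
\eqref{eq:dual} and Lemma~\ref{lem:flat}, we have
\[ X\big(\pbw(S)(f)\big)=X\pair{S}{e^Gf}=\pair{D_XS}{e^Gf}=\pbw(D_XS)(f) \]
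for all $S\in\cS$ and $f\in R$. Hence $D_XS=\lcon_XS$. The duals of these two
connections are then equal, and so are their covariant differentials.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EW}]
The section $e^Gf$ is flat by Lemma~\ref{lem:flat}. Conversely, $D\xi=0$ implies
$\xi=e^G\sigma(\xi)$ by \eqref{eq:gauge} and \eqref{eq:euler}. The expansion
follows from \eqref{eq:transpose}, since
$\xi=\sum_I\frac{1}{I!}y^I\pair{\rev{I}}{\xi}$ for every $\xi\in\Omega^0$.
\end{proof}

\section{Dolgushev--Fedosov resolution without iteration}\label{sec:resolution}

To construct $D$, we use the familiar local description of the Grothendieck
connection of formal geometry (see, for instance, \cite{CFT}).

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Uniqueness follows from Theorem~\ref{thm:main}. For existence, assume first that
$\M$ is a chart, and set
\[ \eta_i=e^Gx_i-x_i=y_i+(\text{terms of weight}\geqslant2). \]
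The substitution $y_i\mapsto\eta_i$ defines a continuous
$\Omega^\bullet(\M)$-linear algebra endomorphism $\Phi$ of $\Omega^\bullet$. It
is the identity up to terms of higher weight, so it has a continuous inverse.
Extend the de~Rham differential $d$ to $\Omega^\bullet$ by $dy_i=0$. Then
$(d-\delta)^2=0$, and
\[ D=\Phi\circ(d-\delta)\circ\Phi^{-1} \]
is a continuous derivation of degree $+1$ and square zero. It restricts to $d$ on
$\Omega^\bullet(\M)$ and satisfies $D\eta_i=-dx_i$.

The continuous derivations $\kappa D$ and $G-N$ of $\Omega^0$ both send $f\in R$
to $\sum_iy_i\partial_if$. They both send $\eta_i$ to $-y_i$, the latter by
\eqref{eq:euler}. Since $R$ and the $\eta_i$ generate a dense subalgebra, we have
$\kappa D=G-N$ on $\Omega^0$.

Now $A=D+\delta-d^\nabla$ is a continuous derivation vanishing on
$\Omega^\bullet(\M)$, so $A=\sum_kA^k\,\partial/\partial y_k$ with $A^k=A(y_k)$.
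Moreover $\kappa A^k=(\kappa D+N-G)y_k=0$. The component of weight $0$ of $A^k$
is killed by both $\kappa$ and $\delta$, so it vanishes by \eqref{eq:koszul}.
Thus $D$ is a Fedosov differential.

For a general $\M$, Theorem~\ref{thm:main} identifies the operator just
constructed on each chart with the restriction of $\dl$. Hence $D=\dl$ is a
Fedosov differential on $\M$.

It remains to compute the linear term of $A$. For $n=1$,
Equation~\eqref{eq:pbw} reads
$2\pbw(X\odot Y)=2\,X\cdot Y-2\nabla_XY+T^\nabla(X,Y)$, that is,
\[ \lcon_XY=X\odot Y+\nabla_XY-\tfrac12T^\nabla(X,Y). \]
Since $\iota_XA=\lcon_X-\nabla_X+\delta_X$ on $\Omega^0$,
Equation~\eqref{eq:dual} gives
\[ (-1)^{|X||Y|}\pair{Y}{\iota_XA^k}
=\pair{-\lcon_XY+\nabla_XY+X\odot Y}{y_k}
=\tfrac12\pair{T^\nabla(X,Y)}{y_k}. \]
So the components of weight $1$ of the $A^k$ all vanish exactly when
$T^\nabla=0$.
\end{proof}

The resolution of \cite[Theorem~7.1]{LS}, due to Dolgushev~\cite{Do} for ordinary
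manifolds, now follows by the usual homotopy argument.

\begin{corollary}
The sequence
\[ 0\longrightarrow R\xrightarrow{\ \tau\ }\Omega^0\xrightarrow{\ D\ }\Omega^1
\xrightarrow{\ D\ }\Omega^2\xrightarrow{\ D\ }\cdots \]
is exact, and
$\tau(f)=\sum_{n\geqslant0}\big(\delta^{-1}(d^\nabla+A)\big)^nf$.
\end{corollary}

\begin{proof}
Exactness at $R$ and at $\Omega^0$ is contained in Corollary~\ref{cor:EW}. The
operator $L=\kappa D+D\kappa$ commutes with $D$. By \eqref{eq:koszul}, it acts on
$\Omega^{p,q}$ as $-(p+q)$ up to terms of higher weight, so it is invertible on
$\Omega^p$ for $p\geqslant1$. If $\omega\in\Omega^p$ is closed and $p\geqslant1$,
then $L^{-1}\omega$ is closed too, and
$\omega=LL^{-1}\omega=D(\kappa L^{-1}\omega)$.

Finally, $\kappa A$ vanishes on $\Omega^0$, so $\delta^{-1}(d^\nabla+A)$ acts on
$\Omega^{0,q}$ as $G/(q+1)$. The $n$-th term of the series is therefore
$G^nf/n!$.
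\end{proof}

\end{document}
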